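\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}

\newcommand{\q}{\mathfrak{q}}
\newcommand{\U}{\overline{\mathscr{U}}_{\q}s\ell(2)}
\newcommand{\lc}{\mathscr{C}_p}
\newcommand{\cA}{\mathscr{A}}
\newcommand{\algW}{\boldsymbol{\mathcal{W}}}
\newcommand{\cas}{\boldsymbol{C}}
\newcommand{\oC}{\mathbb{C}}
\newcommand{\oZ}{\mathbb{Z}}
\newcommand{\oP}{\mathbb{P}}
\newcommand{\mX}{\mathscr{X}}
\newcommand{\mP}{\mathscr{P}}
\newcommand{\mW}{\mathscr{W}}
\newcommand{\mM}{\mathscr{M}}
\newcommand{\mO}{\mathscr{O}}
\newcommand{\mY}{\mathscr{Y}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\bref}[1]{\textbf{\ref{#1}}}

\numberwithin{equation}{section}
\swapnumbers
\newtheorem{Thmm}[subsection]{Classification theorem}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Dfn}[subsection]{Definition}

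\begin{document}

\title[The restricted quantum $s\ell(2)$ by linear algebra]{Linear
algebra for the representation category of the restricted quantum
$s\ell(2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the classification of finite-dimensional
indecomposable modules over the restricted quantum group $\U$ at
$\q=e^{i\pi/p}$, for all $p\geq2$. In a nonsemisimple block, the weight
spaces form a circle along which $E$ and $F$ are invertible except at
two places. Contracting the invertible maps leaves two commuting
operators of square zero, and these are put in normal form directly. No
prior knowledge of projective modules, extension groups, or a basis of
the quantum group is needed. The only classification result assumed is
the Jordan normal form.
\end{abstract}

\maketitle

\section{Introduction}

\noindent\textbf{1.0.} \ The restricted quantum group $\U$ is related to
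the triplet algebra $\algW(p)$ of logarithmic conformal field theory by a
Kazhdan--Lusztig correspondence, proposed by Feigin, Gainutdinov,
Semikhatov, and Tipunin~\cite{FGST}. The two module categories are
equivalent as abelian categories~\cite{NT}, although the tensor structure
on the quantum-group side has to be modified, even for
$p=2$~\cite{KS,GR}. A list of the indecomposable $\U$-modules therefore
describes both sides. That list is the classification
theorem~\cite[Theorem~1.7]{FGST}, which is the result we reprove here.

The classification goes back to Suter~\cite{Su} and Xiao~\cite{X}; see
also Chari and Premet~\cite{CP} and the summary in~\cite[Sec.~2]{KS}. The
proofs known to us all pass through the projective $\U$-modules. One
route decomposes the regular representation and then computes an
eight-dimensional basic algebra for each nonsemisimple
block~\cite{Su,X}; the primitive idempotents are worked out in~\cite{A}.
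The route of~\cite{FGST} starts from the minimal polynomial of the
Casimir element and the extensions between irreducible modules. It builds
projective covers, compares their dimensions with $\dim\U$, and shows
them to be injective. The list is then obtained from the theory of
quivers.

We skip this preparation by reading the relations of the basic algebra
off the weight spaces of an arbitrary module. Identifying weight spaces
along invertible operators is an old device. It underlies Gabriel's
description of weight $s\ell(2)$-modules (see~\cite[Ch.~3]{Maz}), and
Drozd, Guzner, and Ovsienko use it for generalized Weyl algebras,
circular orbits included~\cite{DGO}. The point here is that, applied to a
\emph{generalized} eigenspace of the Casimir element, it turns the
defining relations of $\U$ into
\begin{equation}\label{ef}
  ef=fe,\qquad e^2=f^2=0
\end{equation}
with no further change of variables. The same step constructs all the
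modules in the theorem by one formula.

\begin{Dfn}
Let $p\geq2$, $\q=e^{i\pi/p}$, and $[n]=(\q^n-\q^{-n})/(\q-\q^{-1})$. The
algebra $\U$ has generators $E$, $F$, $K$ and relations
\begin{gather*}
  KEK^{-1}=\q^2E,\qquad KFK^{-1}=\q^{-2}F,\qquad
  [E,F]=\frac{K-K^{-1}}{\q-\q^{-1}},\\
  E^p=F^p=0,\qquad K^{2p}=1.
\end{gather*}
We write $\lc$ for the category of all its finite-dimensional
modules.\footnote{The definition of $\lc$ in~\cite{FGST} mentions a
$\oZ$-grading, but the classification there concerns ungraded modules, as
in~\cite{KS}. Indeed, the listed modules $\mO^\pm_s(1,z)$ with
$z_1z_2\neq0$ have no grading in which $E$, $K$, $F$ have degrees
$1,0,-1$.}
\end{Dfn}

For $a=\pm$ and $1\leq s\leq p$, the module $\mX^a_s$ has a basis
$u_0,\dots,u_{s-1}$ with
\begin{equation}\label{irrep}
  Ku_m=a\q^{s-1-2m}u_m,\quad Fu_m=u_{m+1},\quad
  Eu_m=a[m][s-m]u_{m-1},
\end{equation}
where $u_{-1}=u_s=0$.

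\subsection{Indecomposable modules}\label{sec:list}
Let $\cA$ be the category of finite-dimensional $\oZ/2$-graded spaces
$V=V^+\oplus V^-$ with operators $e,f\colon V^\pm\to V^\mp$
satisfying~\eqref{ef}. Morphisms preserve the grading and commute with
$e$ and $f$. Thus $V$ is a graded module over the four-dimensional
commutative algebra $\Lambda=\oC[e,f]/(e^2,f^2)$.

For $a=\pm$, let $X^a$ be the one-dimensional object of degree $a$, and
let $P^a$ be $\Lambda$ with $1$ placed in degree $a$. In the next three
series, the $v_i$ are a basis of $V^a$, the $w_j$ are a basis of
$V^{-a}$, and $e$ and $f$ vanish on $V^{-a}$. Indices start at $1$, and a
vector whose index is out of range is zero.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cc|cc}
 &\dim V^a&\dim V^{-a}&fv_i&ev_i\\ \hline
 W^a(n)&n&n-1&w_i&w_{i-1}\\
 M^a(n)&n-1&n&w_i&w_{i+1}\\
 O^a(n,z),\ z=\lambda\,{:}\,1&n&n&\lambda w_i+w_{i-1}&w_i\\
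 O^a(n,z),\ z=1\,{:}\,0&n&n&w_i&w_{i-1}
\end{array}
\]

For $1\leq s\leq p-1$, we turn $V\in\cA$ into a $\U$-module
$\Phi_s(V)=\bigoplus_{m\in\oZ/p}V_m$. Here $V_m$ is a copy of $V^+$ for
$0\leq m<s$ and a copy of $V^-$ for $s\leq m<p$. Let $v\at m$ denote the
copy of $v$ in $V_m$, and put $c_m=[m][s-m]$, which depends only on $m$
modulo $p$. Then $K$ acts on $V_m$ as $\q^{s-1-2m}$, and
\begin{equation}\label{Phi}
\begin{aligned}
  Fv\at{m-1}&=v\at m,&
  Ev\at m&=(c_mv+efv)\at{m-1}&&(m\neq0,s),\\
  Fv\at{m-1}&=(fv)\at m,\quad&
  Ev\at m&=(ev)\at{m-1}&&(m=0,s).
\end{aligned}
\end{equation}
The relations of $\U$ are checked in~\bref{prop:equiv}. The images of
$X^+$, $P^+$, $W^+(n)$, $M^+(n)$, and $O^+(n,z)$ under $\Phi_s$ are
\[
  \mX^+_s,\quad\mP^+_s,\quad\mW^+_s(n),\quad\mM^+_s(n),\quad\mO^+_s(n,z).
\]
For $a=-$, the images are $\mX^-_{p-s}$, $\mP^-_{p-s}$, and so on. These
are the modules of~\cite{FGST}, with the three series in the matrix form
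of~\cite{KS}.

\begin{Thmm}\label{thm:main}\mbox{}
\begin{enumerate}
\item $\lc$ is a direct sum of full subcategories $\lc(0),\dots,\lc(p)$.

\item The categories $\lc(0)$ and $\lc(p)$ are semisimple. Their only
irreducible modules are $\mX^-_p$ and $\mX^+_p$,
respectively.\footnote{We label by Casimir eigenvalues, as
in~\cite[Sec.~2.2]{FGST}. The labels $0$ and $p$ are interchanged in the
statement of Theorem~1.7 there.}

\item For $1\leq s\leq p-1$, the following is a complete list, without
repetitions, of the indecomposable modules in $\lc(s)$ up to isomorphism:
\begin{itemize}
\item $\mX^+_s$ and $\mX^-_{p-s}$, the only irreducible ones;
\item $\mP^+_s$ and $\mP^-_{p-s}$, which are projective;
\item $\mW^+_s(n)$ and $\mW^-_{p-s}(n)$ for $n\geq2$;
\item $\mM^+_s(n)$ and $\mM^-_{p-s}(n)$ for $n\geq2$;
\item $\mO^+_s(n,z)$ and $\mO^-_{p-s}(n,z)$ for $n\geq1$ and
$z\in\oC\oP^1$.
\end{itemize}
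\end{enumerate}
\end{Thmm}

Section~\ref{sec:proof} contains the proof. Appendix~\ref{app:mod}
matches our bases with those of~\cite{FGST}. The last step of the proof
uses Kronecker's normal form for a pair of linear maps, which is quoted
in~\cite{FGST} and which we prove in Appendix~\ref{app:kron}.

\section{Proof of the classification theorem}\label{sec:proof}

In~\bref{sec:decomp}, we split $\lc$ by central elements and compute $EF$
and $FE$ on weight spaces. This settles parts (1) and (2), and
in~\bref{sec:contract} it shows that $\Phi_s$ is an equivalence. We then
work in $\cA$, treating $ef\neq0$ in~\bref{sec:proj} and $ef=0$
in~\bref{sec:two}. These last two steps are the standard arguments for
Frobenius algebras and for algebras with radical square zero
(see~\cite{ARS}), written out for $\Lambda$.

\subsection{Decomposition of the category $\lc$}\label{sec:decomp}
The Casimir element is
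\begin{equation}\label{cas}
  \cas=FE+\frac{\q K+\q^{-1}K^{-1}}{(\q-\q^{-1})^2}
      =EF+\frac{\q^{-1}K+\q K^{-1}}{(\q-\q^{-1})^2}.
\end{equation}
Comparing the two expressions gives $E\cas=\cas E$ and $\cas F=F\cas$, so
$\cas$ is central. So is $K^p$. Put
$\beta_j=(\q^j+\q^{-j})/(\q-\q^{-1})^2$. The numbers
$\beta_0,\dots,\beta_p$ are distinct. Let $\lc(s)$ consist of the modules
on which $\cas-\beta_s$ is nilpotent.

Split a module into joint generalized eigenspaces of $\cas$ and $K^p$. In
each nonzero summand, $\ker E$ is nonzero and $K$-stable, so it contains
an eigenvector of $K$, with some eigenvalue $\q^{j-1}$. On this vector,
$\cas=\beta_j$ and $K^p=(-1)^{j-1}$. Since $j\equiv\pm s\pmod{2p}$ for
some $0\leq s\leq p$, the only pairs of eigenvalues that occur are
$(\beta_s,(-1)^{s-1})$. Homomorphisms commute with $\cas$, and part (1)
follows.

Now let $\mY\in\lc(s)$. The operator $K$ is diagonalizable, and we have
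just seen that $K^p=(-1)^{s-1}$. Hence
\[
  \mY=\bigoplus_{m\in\oZ/p}\mY_m,\qquad \mY_m=\ker(K-\q^{s-1-2m}),
\]
with $F\colon\mY_{m-1}\to\mY_m$ and $E\colon\mY_m\to\mY_{m-1}$. Put
$N=\cas-\beta_s$. Because $\beta_s-\beta_{s-2m}=[m][s-m]=c_m$,
Eq.~\eqref{cas} becomes
\begin{equation}\label{key}
  FE=c_m+N\ \text{ on }\mY_m,\qquad EF=c_m+N\ \text{ on }\mY_{m-1}.
\end{equation}
Here $N$ is nilpotent, and $c_m=0$ only for $m\equiv0,s\pmod p$.
Therefore,
\begin{equation}\label{bij}
  \text{$E$ and $F$ are bijections between $\mY_{m-1}$ and $\mY_m$ for
  $m\not\equiv0,s$.}
\end{equation}

Suppose that $s=0$ or $s=p$. By~\eqref{bij}, $\mY_{p-1}=F^{p-1}\mY_0$ and
$\mY_0=E^{p-1}\mY_{p-1}$, so $F\mY_{p-1}=E\mY_0=0$. By~\eqref{key}, $N$
vanishes on $\mY_0$, and hence on $\mY=\bigoplus_{m=0}^{p-1}F^m\mY_0$. A
basis of $\mY_0$ thus splits $\mY$ into modules with bases $u_m=F^mu_0$
and $Eu_m=c_mu_{m-1}$. These are the modules~\eqref{irrep}, namely
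$\mX^+_p$ for $s=p$ and $\mX^-_p$ for $s=0$. They are irreducible
by~\eqref{bij}, since their weight spaces are lines. This proves
part~(2).

\subsection{Contraction of the weight spaces}\label{sec:contract}
From now on, $1\leq s\leq p-1$. By~\eqref{bij}, the circle of weight
spaces consists of two arcs, along each of which all maps are invertible:
\[
  \underbrace{\mY_0\rightleftarrows\dots\rightleftarrows\mY_{s-1}}_{V^+}
  \ \overset{f}{\underset{e}{\rightleftarrows}}\
  \underbrace{\mY_s\rightleftarrows\dots\rightleftarrows\mY_{p-1}}_{V^-}
  \ \overset{f}{\underset{e}{\rightleftarrows}}\ \mY_0 .
\]

\begin{prop}\label{prop:equiv}
$\Phi_s$ is an equivalence from $\cA$ to $\lc(s)$.
\end{prop}

\begin{proof}
Formulas~\eqref{Phi} make sense for any two commuting operators
$e,f\colon V^\pm\to V^\mp$. They give $FE=c_m+ef$ and $EF=c_{m+1}+ef$ on
$V_m$, and so $[E,F]=c_{m+1}-c_m=[s-1-2m]$ there, as required. The
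conjugation relations and $K^{2p}=1$ hold by construction. Going once
around the circle, we find that on every $V_m$,
\begin{equation}\label{round}
  F^p=f^2,\qquad E^p=e^2\prod_{k\in\oZ/p,\ k\neq0,s}(c_k+ef).
\end{equation}
Thus $\Phi_s(V)$ is a $\U$-module for $V\in\cA$. It lies in $\lc(s)$
because $\cas-\beta_s$ acts as $ef$.

Conversely, given $\mY\in\lc(s)$, put $V^+=\mY_0$ and $V^-=\mY_s$.
Identify the remaining weight spaces with these by setting
\[
  v\at m=F^mv\quad(0\leq m<s),\qquad v\at m=F^{m-s}v\quad(s\leq m<p).
\]
These identifications commute with the central element $N$. For
$m\neq0,s$, we then have $Fv\at{m-1}=v\at m$ and, by~\eqref{key},
$Ev\at m=(c_mv+Nv)\at{m-1}$. Define $f$ and $e$ by the second line
of~\eqref{Phi}. For $m=0,s$, Eqs.~\eqref{key} say that $fe=N=ef$ on both
$V^+$ and $V^-$. Hence all of~\eqref{Phi} holds, and so
does~\eqref{round}. The product in~\eqref{round} is invertible because
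$ef=N$ is nilpotent. Therefore $f^2=e^2=0$, and $\mY\cong\Phi_s(V)$ with
$V\in\cA$.

Finally, a linear map $\Phi_s(V)\to\Phi_s(V')$ commutes with $K$ exactly
when it is a family of maps $V_m\to V'_m$. It commutes with $F$ inside
the two arcs exactly when these maps are copies of a single graded map
$V\to V'$. By~\eqref{Phi}, it is then a homomorphism exactly when that
map commutes with $e$ and $f$.
\end{proof}

It remains to prove part (3) for the corresponding objects of $\cA$.
By~\eqref{ef}, every nonzero object contains a nonzero homogeneous vector
killed by $e$ and $f$. So the irreducible objects are $X^+$ and $X^-$.

\subsection{Projective modules}\label{sec:proj}

\begin{lemma}
The objects $P^\pm$ are projective, and they are precisely the
indecomposable objects of $\cA$ with $ef\neq0$.
\end{lemma}

\begin{proof}
The functor $\mathrm{Hom}(P^a,V)=V^a$ is exact, so $P^a$ is projective.
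Every nonzero element of $\Lambda$ has $ef$ as a multiple, so $P^a$ is
indecomposable.

Let $v\in V^a$ satisfy $efv\neq0$. Choose a linear form $\omega$ on $V$
with $\omega(efv)=1$ and $\omega(V^{-a})=0$. Then
$V'=\{u\in V:\omega(\Lambda u)=0\}$ is a graded submodule of codimension
at most $4$. For nonzero $x\in\Lambda$, we have $efv\in\Lambda xv$, so
$xv\notin V'$. Hence $\Lambda v\cong P^a$ and $V=\Lambda v\oplus V'$.
\end{proof}

\subsection{Modules with $ef=0$}\label{sec:two}
If $ef=0$ on $V$, then $e$ and $f$ vanish on $B=eV+fV$. For any graded
vector-space complement $T$ of $B$,
\[
  V=(T^+\oplus B^-)\oplus(T^-\oplus B^+)
\]
is a direct sum in $\cA$. An indecomposable $V$ with $ef=0$ is therefore
just an indecomposable pair of linear maps $f,e\colon V^a\to V^{-a}$, for
one of the signs $a$. By~\bref{prop:kron}, such pairs give exactly the
objects $X^\pm$, the objects $W^a(n)$ and $M^a(n)$ with $n\geq2$, and the
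objects $O^a(n,z)$.

Every listed object determines its sign $a$, as the degree of
$V/(eV+fV)$. For a fixed sign, $P^a$ is singled out by $ef\neq0$, and the
others are pairwise nonisomorphic by~\bref{prop:kron}. Applying $\Phi_s$
finishes the proof of~\bref{thm:main}.\qed

\section{Conclusions}

The reduction to $\cA$ rests only on the identities~\eqref{key} and the
relations $E^p=F^p=0$. Facts that precede the classification
in~\cite{FGST} now follow from~\bref{prop:equiv}. For example,
$\cas-\beta_s$ acts as $ef$, so it has square zero on $\lc(s)$ and is
nonzero on $\mP^+_s$. Together with part (2), this gives the minimal
polynomial of $\cas$. Likewise, an extension of $X^a$ by $X^{-a}$ is a
pair of numbers $(f,e)$, which explains why the nonzero spaces of
extensions between irreducible modules are two-dimensional.

\appendix

\section{$\U$-modules}\label{app:mod}

On the second arc, where $m=s+k$, we have
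\[
  \q^{s-1-2m}=-\q^{p-s-1-2k},\qquad c_m=-[k][p-s-k].
\]
Hence $\Phi_s(X^+)$ and $\Phi_s(X^-)$ are the modules $\mX^+_s$ and
$\mX^-_{p-s}$ of~\eqref{irrep}.

In the diagrams of~\cite{FGST}, an arrow $x^\pm_1$ records the action of
$F$ from the lowest weight of one subquotient to the highest weight of
another. An arrow $x^\pm_2$ records the action of $E$ from a highest
weight to a lowest one \cite[2.3.3]{FGST}. By~\eqref{Phi}, these arrows
are the matrix entries of $f$ and of $e$, respectively.

The explicit bases of~\cite[Appendix~A]{FGST} consist of the successive
copies, along an arc, of the following vectors of $V$:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{l|cccc}
 &\mathsf b_n&\mathsf a_n&\mathsf x_k&\mathsf y_k\\ \hline
 P^a&1&ef&e&f\\
 W^a(2)&v_1&v_2&w_1&\\
 M^a(2)&&v_1&w_2&w_1\\
 O^a(1,z_1\,{:}\,z_2)&&v_1&w_1&
\end{array}
\]
In the last row, $w_1$ is rescaled so that $fv_1=z_1w_1$ and
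$ev_1=z_2w_1$. With these substitutions, \eqref{Phi} becomes the action
given there. In~\cite{KS}, our $f$, $e$, and $\mO$ are written $\tau_1$,
$\tau_2$, and $\mathcal E$.

\section{The Kronecker quiver}\label{app:kron}

\subsection{Pairs of linear maps}
A representation of the Kronecker quiver is a pair of linear maps
$f,e\colon T\to B$ between finite-dimensional spaces. Let $W(n)$, $M(n)$,
and $O(n,z)$ be the pairs in the table in~\bref{sec:list}, now for all
$n\geq1$. Then $W(1)$ and $M(1)$ are the two one-dimensional
representations, and transposition interchanges $W(n)$ and $M(n)$.

The following result is Kronecker's, as is the idea of taking a
polynomial solution of least degree; see~\cite[Ch.~XII]{G}, and
see~\cite{dSP} for another elementary treatment. In~\cite{G}, one first
proves that the coefficients of this solution are independent and then
solves a linear system to split them off. Below, one linear form does
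both.

\begin{prop}\label{prop:kron}
The pairs $W(n)$, $M(n)$, and $O(n,z)$, with $n\geq1$ and
$z\in\oC\oP^1$, are indecomposable and pairwise nonisomorphic. Every
indecomposable pair is isomorphic to one of them.
\end{prop}

\begin{proof}
Take an indecomposable pair, and let $D=e-tf\colon T[t]\to B[t]$, where
$t$ is an indeterminate.

\emph{Regular case.} Suppose that $\dim T=\dim B$ and $\det D\neq0$. Then
$e-\mu f$ is invertible for some $\mu\in\oC$. Use it to identify $B$ with
$T$, so that $e=1+\mu f$. By indecomposability, $f$ is a single Jordan
block. If $f$ is singular, it is nilpotent and $e$ is invertible. So at
least one of $e$ and $f$ is invertible. Now identify $B$ with $T$ by $e$
instead, or by $f$ if $e$ is singular. The other map becomes a single
Jordan block, nilpotent in the second case, and we obtain $O(n,z)$.

\emph{Singular case.} Otherwise, $D$ or its transpose has a nonzero
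kernel over $\oC(t)$, and hence over $\oC[t]$. Transposing if necessary,
we may choose a nonzero
\[
  v=v_1+v_2t+\dots+v_nt^{n-1}\in\ker D
\]
with $n$ minimal. Put $w_0=0$ and $w_i=fv_i$. The equation $Dv=0$ says
that $ev_i=w_{i-1}$ and $w_n=0$, which are the relations of $W(n)$. If
$n=1$, then $v_1$ spans a direct summand $W(1)$. So let $n\geq2$.

By minimality, $v_n\neq0$ and $D$ is injective on polynomials of degree
at most $n-2$. Since
\[
  w_1=D(v_2+v_3t+\dots+v_nt^{n-2}),
\]
$w_1$ does not lie in the span of the $D(ut^{i-1})$ with $u\in T$ and
$1\leq i\leq n-2$. Choose a linear form $\omega$ on $B[t]$ that vanishes
on this span and has $\omega(w_1)=1$. Define forms
$\omega_1,\dots,\omega_{n-1}$ on $B$ by $\omega_i(w)=\omega(wt^{i-1})$.
Then $\omega_ie=\omega_{i+1}f$ for $1\leq i\leq n-2$, so there are
well-defined forms $\nu_1,\dots,\nu_n$ on $T$ with
\begin{equation}\label{nu}
  \nu_i=\omega_if,\qquad\nu_{i+1}=\omega_ie\qquad(1\leq i\leq n-1).
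\end{equation}

The matrix $\omega_i(w_j)$, with $1\leq i\leq n-1$ and $0\leq j\leq n$,
is constant along diagonals, because
\[
  \omega_i(w_j)=\omega_i(ev_{j+1})=\omega_{i+1}(fv_{j+1})
  =\omega_{i+1}(w_{j+1}).
\]
Every diagonal other than $i=j$ meets one of the zero columns $j=0$ and
$j=n$. Hence $\omega_i(w_j)=\delta_{ij}$, and \eqref{nu} gives
$\nu_i(v_j)=\delta_{ij}$. Thus the $v_i$ and $w_j$ span a copy of $W(n)$,
with complementary subspaces $\bigcap\ker\nu_i\subset T$ and
$\bigcap\ker\omega_i\subset B$. By~\eqref{nu}, $e$ and $f$ map the first
of these into the second. So $W(n)$ is a direct summand, and therefore is
the whole pair.

\emph{The listed pairs.} A decomposition of $O(n,z)$ would decompose a
Jordan block. For $W(n)$, we have
$D\sum a_iv_i=\sum_{i<n}(a_{i+1}-ta_i)w_i$ for $a_i\in\oC[t]$, so
$\ker D=\oC[t]\,v$ with $v=\sum v_it^{i-1}$. An endomorphism preserves
$\ker D$ and does not raise degrees. It therefore multiplies $v$ by a
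constant, and so is a scalar. Hence $W(n)$ and its transpose $M(n)$ are
indecomposable. Finally, $(\dim T,\dim B)$ determines the series and $n$,
and the parameter $z$ of $O(n,z)$ is the only point $z_1\,{:}\,z_2$ at
which $z_2f-z_1e$ is singular.
\end{proof}

\end{document}
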